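\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Factors of Poisson actions]{A sharp entropy bound and a weak isomorphism theorem for factors of Poisson actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that every nontrivial factor of a Poisson action of a noncompact locally compact sofic group has positive sofic entropy. We show that the entropy of a factor is at least the information per unit volume that it carries about the Poisson process in any compact window. Equality holds for all factors exactly when the group is amenable. The bound also holds relative to any base action with microstates. For nonamenable sofic Lie groups, we prove that every nontrivial factor maps back onto the Poisson action of the quotient by its kernel. In particular, all faithful factors are weakly isomorphic. A version for free factors holds for all nonamenable locally compact sofic groups.
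\end{abstract}

\maketitle

\section{Introduction}

Complete positivity of entropy is a qualitative property. It says that each nontrivial factor of an action has some entropy. It does not say how much, or what structure accounts for it. For Bernoulli actions of countable amenable groups, the Ornstein--Weiss theory \cite{OW} answers both questions, since their free factors are again Bernoulli.

Sofic entropy for countable groups is due to Bowen \cite{Bo10} and to Kerr and Li \cite{KL}. Kerr \cite{Kerr} showed that it is completely positive for Bernoulli actions, and Hayes \cite{Hayes} developed relative entropy and product formulas for Pinsker factors. Seward \cite{Se3} proved that free ergodic actions of positive entropy have Bernoulli factors. Bowen \cite{Bo19} proved that all nontrivial Bernoulli actions of a nonamenable countable group are \emph{weakly isomorphic}, meaning that each is a factor of the other.

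For locally compact second countable (lcsc) groups, the theory was founded by Singh \cite{Singh}, Bowen and Burton \cite{BB}, and Bowen \cite{Bo23}. Let $G$ be such a group, assumed sofic, with Haar measure $m$. For $\alpha>0$, let $\mu_\alpha$ be the law of the Poisson process of intensity $\alpha m$ on the space $\mathcal N(G)$ of point configurations. The group acts by $(g\omega)(A)=\omega(Ag)$. Answering a question of Bowen, Liu \cite{Liu} proved that for noncompact $G$ every nontrivial factor of $\mu_\alpha$ has positive entropy. The lower bound in that proof is a concentration exponent attached to a local approximation of the factor.

We replace it by a sharp bound. Write $h_\Sigma$ for measure sofic entropy and $I(\cdot\,;\cdot)$ for mutual information. The following is our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a noncompact lcsc group with a sofic approximation $\Sigma$, and let $\alpha>0$. Every factor map $\pi:(\mathcal N(G),\mu_\alpha)\to Z$ satisfies
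\[
h_\Sigma(Z)\ \geq\ \cI(\pi):=\sup_C\frac{I(\pi(\omega);\omega|_C)}{m(C)},
\]
where $C$ ranges over the compact sets of positive measure. The right side is positive unless $Z$ is trivial. Equality holds for every $\pi$ if and only if $G$ is amenable.
\end{theorem}

This contains Liu's theorem. For $\pi=\mathrm{id}$ and nondiscrete $G$, it also recovers Singh's result that the Poisson action has infinite entropy. The bound persists over a base action.

\begin{theorem}\label{thm:rel}
Let $G,\Sigma,\alpha$ be as above, and let $(Y,\nu)$ be an action with $h_\Sigma(Y)\neq-\infty$. Let $\pi:(Y\times\mathcal N(G),\nu\times\mu_\alpha)\to Z$ be a factor map, and let $Y\vee Z$ be the factor defined by $(y,\pi(y,\omega))$. Put
\begin{equation}\label{eq:I}
\cI(\pi):=\sup_C\frac{I(y,\pi(y,\omega);\omega|_C)}{m(C)}.
\end{equation}
Then $\cI(\pi)>0$ unless $\pi$ is a function of $y$ alone, and
\begin{equation}\label{eq:rel}
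h_\Sigma(Z)\geq\cI(\pi),\qquad h_\Sigma(Y\vee Z)\geq h_\Sigma(Y)+\cI(\pi).
\end{equation}
If $G$ is amenable, the second inequality is an equality.
\end{theorem}

Thus every zero entropy factor of $\nu\times\mu_\alpha$ is already a factor of $Y$.

For nonamenable groups, equality fails because a factor of small entropy can contain a whole Poisson process. This turns out to be the general rule. Our Lie groups may have countably many components, and ``free'' means essentially free.

\begin{theorem}\label{thm:weak}
Let $G$ be a nonamenable lcsc sofic group, and let $\alpha>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $G$ is a Lie group and $Z$ is a nontrivial factor of $\mu_\alpha$. Then the kernel $N$ of the action on $Z$ is compact, $G/N$ acts freely, and $Z$ factors onto the Poisson actions of $G/N$ of all intensities. In particular, every faithful factor is weakly isomorphic to $\mu_\alpha$.
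\item In general, there is a compact normal subgroup $N_G$ such that every free factor of $\mu_\alpha$ factors onto the Poisson actions of $G/N_G$ of all intensities.
\end{enumerate}
\end{theorem}

For example, any two nontrivial factors of the Poisson action of $\mathrm{PSL}_n(\mathbb R)$, $n\geq2$, are factors of each other.

For countable groups, Theorem~\ref{thm:weak} for free factors follows from \cite{Kerr,Se3,Bo19}. In that case the inequality in Theorem~\ref{thm:main} is a dual form of Seward's upper bound for Rokhlin entropy by normalized block entropies \cite{Se2}. Passing between the two forms involves subtracting from the entropy of the source, which is infinite when $G$ is nondiscrete. We instead apply a continuous Shearer inequality to Liu's random models. Upper bounds come from codes written on an independent Poisson process, and in the amenable case we use the channel simulation of Li and El Gamal \cite{LE}.

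The main step toward Theorem~\ref{thm:weak} moves the points of a cross-section so that their exact positions carry little information. This gives an analogue of the small free factors of Seward and Tucker-Drob \cite{ST}. Seward's theorems then supply independent bits. We multiply them by the Ornstein--Weiss map \cite{OW} along a random forest, following the strategy of \cite{GL,BHI,Bo19}.

We do not obtain an exact entropy formula for nonamenable groups. Nor do we decide whether $N_G$ can always be taken to be trivial.

\medskip
\noindent\textbf{Organization of the paper.}
Section~2 recalls entropy and the random models. Section~3 proves the lower bounds, and Section~4 proves the upper bounds. Section~5 constructs small free factors, and Section~6 uses them to produce Poisson processes. Section~7 determines stabilizers in the Lie case. Section~8 proves the theorems. Section~9 shows that hypotheses of Theorem~\ref{thm:weak} cannot be omitted.

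\section{Spatial entropy and random Poisson models}

\subsection{Entropy}
All actions preserve a standard probability measure. When computing entropy, we represent them on compact metric models $(Y,\rho)$ with $\rho\leq1$. Products carry the maximum metric. Sofic groups are unimodular \cite{BB}.

Let $G$ be noncompact and let $\Sigma=(M_i)$ be a sofic approximation by local $G$-spaces, with partial action $g.p$ and volumes $V_i$. The distance between two maps $M_i\to Y$ is the mean of their pointwise distances. Fix a precompact open identity neighborhood $L$, a number $\delta>0$, and a weak-star neighborhood $\mathcal O$ of the invariant measure $\nu$. A map $\psi:M_i\to Y$ is a \emph{microstate} with these parameters if its empirical measure lies in $\mathcal O$ and, for each $g\in L$, the mean of $\rho(\psi(g.p),g\psi(p))$ is less than $\delta$. Undefined terms count as $1$. Let $s_i$ be the supremum of the cardinalities of $\eps$-separated sets of microstates. Then
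\[
h_{\Sigma,\eps}(Y)=\inf_{L,\delta,\mathcal O}\limsup_i\frac{\log s_i}{V_i},\qquad h_\Sigma(Y)=\sup_{\eps>0}h_{\Sigma,\eps}(Y).
\]
This is a measure-conjugacy invariant; see \cite{KL,Singh} and \cite[Appendix~A]{Liu}. It is unchanged if we use \emph{averaged microstates}, for which the error is averaged over $g\in L$ \cite[Proposition~2.15]{Liu}.

\subsection{Marked Poisson models}
Let $(\Omega,\mu)$ be the Poisson process on $G\times[0,\infty)\times[0,1]$ with intensity $m$ times Lebesgue measure. We write $\Omega_G$ when the group matters. A point $(x,t,u)$ has position $x$, time $t$, and mark $u$. Restrictions and translations refer to positions.

The positions of the points with $t\leq\alpha$ have law $\mu_\alpha$. Composing $\pi$ with this map does not change \eqref{eq:I}. Indeed, given these positions in $C$, the remaining data over $C$ are independent of $(y,\pi)$. We therefore work with factors of $Y\times\Omega$.

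We use the construction in \cite[Sections~3--4 and Lemma~5.1]{Liu}, which applies unchanged to marked points. One has $V_i\to\infty$. There are Borel sets $D_i\subset M_i$ with $\vol(D_i)/V_i\to1$, marked Poisson processes $\Xi_i$ on $M_i$, and jointly measurable random maps $\Phi_i:M_i\to\Omega$ with the following properties. Here $C,L$ are compact and $i$ is sufficiently large.
\begin{enumerate}[label=(P\arabic*)]
\item Each $\Phi_i(p)$ has law $\mu$.
\item For $p\in D_i$, the restriction $\Phi_i(p)|_C$ is the pullback of $\Xi_i|_{C.p}$ by $x\mapsto x.p$. Moreover, $\Phi_i(g.p)|_C=(g\Phi_i(p))|_C$ for $g\in L$.
\item For every $q\in M_i$, we have $\vol\{p\in D_i:q\in C.p\}\leq m(C)$.
\end{enumerate}

\subsection{Models over a base}
A \emph{model sequence} for $Y$ is a sequence of nonempty finite sets $\cE_i$ of maps $M_i\to Y$, defined for infinitely many $i$, which eventually consist of microstates for each choice of parameters. If $h'<h_{\Sigma,\eps}(Y)$, diagonalization gives an $\eps$-separated model sequence with $\log|\cE_i|\geq h'V_i$. Given a model sequence, we let $\psi\in\cE_i$ and $P\in D_i$ be uniform, independent of each other and of the Poisson processes.

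Call a finite-valued Borel map $\beta$ on $Y$ \emph{regular} if it is continuous $\nu$-almost everywhere. The law of $\psi(P)$ tends to $\nu$, and partial translations preserve volume. Hence, for regular $\beta$ and fixed $g$,
\begin{equation}\label{eq:reg}
\mathbb P\bigl(g.P\in D_i\text{ and }\beta(\psi(g.P))=\beta(g\psi(P))\bigr)\longrightarrow1.
\end{equation}
Call a finite-valued Borel map on $Y\times\Omega$ \emph{simple} if it depends only on $\beta(y)$ and $\omega|_C$, for some regular $\beta$ and compact $C$. By martingale convergence, every Borel map into a compact metric space is a limit in probability of simple maps.

\begin{lemma}\label{lem:lln}
Let $F$ be a bounded Borel function of $y$ and $\omega|_C$. Suppose that $y\mapsto\int F(y,\omega)\,d\mu$ is continuous $\nu$-almost everywhere. Then the mean of $F(\psi(p),\Phi_i(p))$ over $M_i$ tends in probability to $\int F\,d\nu\,d\mu$.
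\end{lemma}

\begin{proof}
We may average over $D_i$ instead. Given $\psi$, the expectation converges to the stated limit by (P1), uniformly on $\cE_i$. The terms at $p$ and $p'$ are independent unless $p\in(C^{-1}C).p'$. By (P3), the variance is $O(1/V_i)$.
\end{proof}

\begin{lemma}\label{lem:micro}
Let $\pi:Y\times\Omega\to Z$ be a factor map, and fix microstate parameters for $Y\vee Z$. If $\pi_0$ is simple and $\E\rho(\pi_0,\pi)$ is small enough, then
\[
\Psi(p):=\bigl(\psi(p),\pi_0(\psi(p),\Phi_i(p))\bigr)
\]
is an averaged microstate with probability tending to one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lln}, the empirical measure tends in probability to the law of $(y,\pi_0)$, which is close to that of $(y,\pi)$. The equivariance error of the first coordinate tends to zero. By \eqref{eq:reg}, (P2), and Lemma~\ref{lem:lln}, the error of the second coordinate at $g$ tends in probability to
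\[
\E\rho\bigl(\pi_0(gy,g\omega),g\pi_0(y,\omega)\bigr)\leq\E\rho(\pi_0,\pi)+\E\rho(g\pi,g\pi_0).
\]
The right side is small uniformly for $g\in L$. Integrate over $L$ and use dominated convergence.
\end{proof}

\section{The information inequality}

We begin with a continuous form of Shearer's inequality for independent variables; see \cite{GLSS} for the finite form.

\begin{lemma}\label{lem:shearer}
Let $C$ be compact and $i$ large. Every finite-valued random variable $J$ satisfies
\[
\int_{D_i}I(J;\Xi_i|_{C.p})\,d\vol(p)\leq m(C)\,I(J;\Xi_i).
\]
\end{lemma}

\begin{proof}
Put $f(E)=I(J;\Xi_i|_E)$. This function is finite and increasing, and $f(\varnothing)=0$. By independence of disjoint restrictions,
\begin{align*}
f(E\cup E')-f(E)&=I(J,\Xi_i|_E;\Xi_i|_{E'\setminus E})\\
&\geq I(J,\Xi_i|_{E\cap E'};\Xi_i|_{E'\setminus E})=f(E')-f(E\cap E').
\end{align*}
Let $p_1,p_2,\ldots$ be independent uniform points of $D_i$. Let $L_k$ be the set of points covered by at least $k$ of $C.p_1,\ldots,C.p_n$. Repeatedly replacing two incomparable sets by their union and intersection gives
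\[
\sum_{j\leq n}f(C.p_j)\leq\sum_{k\leq n}f(L_k).
\]
Fix $\theta>m(C)/\vol(D_i)$. Let $E_n$ be the set of points that, for some $n'\geq n$, lie in more than $\theta n'$ of the first $n'$ sets. By (P3), the strong law, and Fubini's theorem, $E_n$ almost surely decreases to a null set. Martingale convergence gives
\[
f(E_n)\leq f(M_i)-f(M_i\setminus E_n)\longrightarrow0.
\]
Since $L_k\subset E_n$ for $k>\theta n$, we have $n^{-1}\sum_{j\leq n}f(C.p_j)\leq\theta f(M_i)+f(E_n)$. Let $n\to\infty$, and then let $\theta$ decrease.
\end{proof}

\begin{proposition}\label{prop:lower}
If $h_\Sigma(Y)\neq-\infty$, then \eqref{eq:rel} holds for every factor map $\pi:Y\times\Omega\to Z$.
\end{proposition}

\begin{proof}
Fix $C$, a number $I'<I(y,\pi;\omega|_C)$, and $h'<h_\Sigma(Y)$. Give the configurations over $C$ a bounded Polish metric. Mutual information is weakly lower semicontinuous. We may therefore choose $\eps>0$ such that $I(y',z';\omega')>I'$ whenever the law of $(y',z',\omega')$ is within Wasserstein distance $3\eps$ of that of $(y,\pi,\omega|_C)$. We also require $h'<h_{\Sigma,2\eps}(Y)$.

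Take a $2\eps$-separated model sequence with $\log|\cE_i|\geq h'V_i$. Fix arbitrary parameters for $Y\vee Z$, and take $\pi_0$ and $\Psi$ from Lemma~\ref{lem:micro}, with $\E\rho(\pi_0,\pi)<\eps$. Let $\mathcal K_i$ be a maximal $\eps$-separated set of averaged microstates. We may assume that it is finite. Let $J=(J_Y,J_Z)$ be an element of $\mathcal K_i$ nearest to $\Psi$. Since $\psi$ is independent of $\Xi_i$,
\begin{equation}\label{eq:split}
\log|\mathcal K_i|\geq H(J)\geq I(J;\psi)+I(J,\psi;\Xi_i).
\end{equation}

With probability tending to one, $J$ is within $\eps$ of $\Psi$, and then $J$ determines $\psi$. Fano's inequality gives $I(J;\psi)\geq(h'-o(1))V_i$.

By (P1), $\Phi_i(P)$ is independent of $P$. Lemma~\ref{lem:shearer} and data processing give
\[
\frac{m(C)}{\vol(D_i)}I(J,\psi;\Xi_i)\geq I(J,\psi,P;\Phi_i(P)|_C)\geq I(\psi(P),J_Z(P);\Phi_i(P)|_C).
\]
By Lemma~\ref{lem:lln}, the law of $(\Psi(P),\Phi_i(P)|_C)$ tends to that of $(y,\pi_0,\omega|_C)$. By the choice of $\eps$, the last mutual information thus exceeds $I'$ for large $i$. Hence
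\[
\log|\mathcal K_i|\geq\bigl(h'+I'/m(C)-o(1)\bigr)V_i.
\]
The scale $\eps$ was chosen before the parameters, so the second inequality in \eqref{eq:rel} follows. For the first, take $\mathcal K_i$ among the averaged microstates for $Z$, let $J=J_Z$ be nearest to the second coordinate of $\Psi$, and discard $I(J;\psi)$ in \eqref{eq:split}.
\end{proof}

\section{Codes and the amenable case}

\subsection{The coding rate}
The next definition makes sense for any unimodular lcsc group. Let $W$ be a joining of two actions $Y$ and $Z$, and write $w=(y,z)$ for a random point of $W$. Let $\eta\sim\mu$ be independent of $w$. We call $\eta$ the \emph{frame}.

\begin{definition}
A \emph{code} consists of a number $T>0$ and a Borel map $a$ with countable range. It gives each point $(x,t,u)\in\eta$ with $t\leq T$ the label
\[
a\bigl(xw,\,x(\eta-\delta_{(x,t,u)}),\,t,u\bigr).
\]
Its \emph{rate} is $T\,H(a(w,\eta,t,u)\mid\eta,t,u)$, where $(t,u)$ is uniform in $[0,T]\times[0,1]$. A \emph{decoder} is a Borel estimate $\hat w$ of $w$ computed from $y$ and the labelled frame. Its \emph{distortion} is $\E\rho(w,\hat w)$.

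Let $R(W\mid Y)$ be the infimum of all $r$ such that codes of rate less than $r$ achieve arbitrarily small distortion. If $Y$ is a point, we write $R(W)$, or $R_G(W)$.
\end{definition}

Every equivariant Borel labelling rule has this form. The coding rate is a conjugacy invariant, because a conjugacy can be approximated by regular maps. If a compact normal subgroup $N$ acts trivially, then projecting the frame to $G/N$ shows that
\begin{equation}\label{eq:quot}
R_G(W)\leq R_{G/N}(W).
\end{equation}
Here and below, $G/N$ carries the image of $m$.

\begin{proposition}\label{prop:code}
If $h_\Sigma(Y)\neq-\infty$, then $h_\Sigma(W)\leq h_\Sigma(Y)+R(W\mid Y)$.
\end{proposition}

\begin{proof}
Assume the right side is finite, and write $R=R(W\mid Y)$. Fix $\eps>0$, $h'<h_{\Sigma,\eps}(W)$, and $0<\delta<\eps/8$. Take a code of rate less than $R+\delta$ and distortion less than $\delta$.

We make three approximations which preserve these strict inequalities. First, make the decoder depend only on a regular function $\beta'(y)$ and on the labelled frame over a compact set $C$. By Mecke's formula, changing $a$ on a set of small probability now changes the output with small probability. Second, merge all but finitely many labels, which does not increase the rate. Third, approximate $a$ by a function of $(\beta(w),\eta|_{C'},t,u)$, with $\beta$ regular and $C'$ compact. The rate changes little because the alphabet is finite.

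Take an $\eps$-separated model sequence for $W$ with $\log|\cE_i|\geq h'V_i$. By regularity, there is $\eps'>0$ with the following property. If a map is within $\eps'$ of a sufficiently good microstate for $Y$, then their $\beta'$-values differ on relative volume less than $\delta$. By the pigeonhole principle, we may shrink $\cE_i$ so that all its $Y$-coordinates are within $\eps'$ of one such microstate $\psi_i^*$, while
\begin{equation}\label{eq:pigeon}
\log|\cE_i|\geq(h'-h_\Sigma(Y)-\delta)V_i.
\end{equation}

Label each $(q,t,u)\in\Xi_i$ with $q\in D_i$ and $t\leq T$ by
\[
a(\psi(q),\Phi_i(q)-\delta_{(e,t,u)},t,u),
\]
and use a fixed label outside $D_i$. Call this labelling $\Lambda$. Subadditivity, Mecke's formula, and concavity give, for large $i$,
\[
H(\Lambda\mid\Xi_i)\leq TV_i\,H\bigl(a(\psi(P),\eta,t,u)\mid\eta,t,u\bigr)\leq(R+\delta)V_i.
\]
The last step uses the convergence of the law of $\beta(\psi(P))$.

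Integrate \eqref{eq:reg} over $g\in C$, and use (P2) and the independence of $\Phi_i(P)$ from $(\psi,P)$. With probability tending to one, the labels over $C.P$ agree with those produced by the code from $(\psi(P),\Phi_i(P))$. The expected distortion given $w$ is almost everywhere continuous in $w$. Indeed, for almost every $(w,\eta)$, the map $\beta$ is continuous at each of the finitely many points $xw$ that are read.

Let $\hat\psi(p)$ be the output of the decoder applied to $\beta'(\psi_i^*(p))$ and the labelled process seen from $p$. By the preceding paragraph, the expected distance from $\hat\psi$ to $\psi$ is less than $2\delta$ for large $i$. The nearest element of $\cE_i$ to $\hat\psi$ is therefore $\psi$, except with probability at most $4\delta/\eps$. Since $H(\psi\mid\Xi_i)=\log|\cE_i|$, Fano's inequality yields
\[
(1-4\delta/\eps)\log|\cE_i|\leq(R+\delta)V_i+\log2.
\]
Combine this with \eqref{eq:pigeon}, let $i\to\infty$, and then let $\delta\to0$.
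\end{proof}

\subsection{Amenable groups}
We use the Poisson functional representation of \cite{LE}. Let $\omega_1,\omega_2,\ldots$ be independent with law $Q_0$, and let $\tau_1<\tau_2<\cdots$ be independent of them and form a unit rate Poisson process. For a probability measure $Q\ll Q_0$, let $\kappa$ be the index $k$ minimizing $\tau_k/\frac{dQ}{dQ_0}(\omega_k)$. Then
\begin{equation}\label{eq:LE}
\omega_\kappa\sim Q,\qquad \E\log\kappa\leq D_{\mathrm{KL}}(Q\,\|\,Q_0)+2.
\end{equation}

\begin{proposition}\label{prop:amen}
If $G$ is noncompact, unimodular, and amenable, then $R(Y\vee Z\mid Y)\leq\cI(\pi)$ for every factor map $\pi:Y\times\Omega\to Z$.
\end{proposition}

\begin{proof}
Assume $\cI(\pi)<\infty$, and put $w=(y,\pi(y,\omega))$. Inner regularity and martingale convergence give $I(w;\omega|_E)\leq\cI(\pi)m(E)$ for every precompact Borel set $E$.

Fix $\delta,T>0$. Choose a simple map $\pi_0$ with window $C$ and $\E\rho(\pi_0,\pi)<\delta$. For a compact set $F$, give each frame point $x$ of time at most $T$ the \emph{tile}
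\[
E_xx:=CFx\setminus\bigcup_{x'\text{ earlier than }x}CFx'.
\]
Consider the earliest $x$ for which $CFx$ meets $C$. Its tile contains $C$ if $x\in F^{-1}$. Thus $C$ lies in a single tile with probability at least
\[
\bigl(1-e^{-Tm(F)}\bigr)\frac{m(F)}{m(C^{-1}CF)}.
\]
By the F\o lner condition \cite{EG} and noncompactness, we can choose $F$ so that this exceeds $1-\delta$. The tiles are disjoint, so the shape $E$ of a typical tile satisfies $T\,\E m(E)\leq1$.

At $x$, let $Q_0$ be the law of $\omega|_{E_x}$. Let $Q$ be its conditional law given that the point of $Y\vee Z$ equals $xw$. Use the mark of $x$ to generate the two sequences in \eqref{eq:LE}, and label $x$ by $\kappa$. The densities can be chosen jointly measurably. For a fixed shape $E$, the mean of $D_{\mathrm{KL}}(Q\,\|\,Q_0)$ is $I(w;\omega|_E)$. For $s>1$, comparison with the distribution $k^{-s}/\zeta(s)$ bounds the rate by
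\[
T\bigl(s\,\E\log\kappa+\log\zeta(s)\bigr)\leq s\,\cI(\pi)+T\bigl(2s+\log\zeta(s)\bigr).
\]

If $C$ lies in the tile of $x$, the decoder outputs $(y,\pi_0(y,x^{-1}\omega_\kappa))$. Given the tiling, the pair $(w,(x^{-1}\omega_\kappa)|_C)$ has the law of $(w,\omega|_C)$. The distortion is therefore less than $2\delta$. Choosing $s$ near $1$ and then $T$ small proves the claim.
\end{proof}

\section{Free factors of small coding rate}

In Sections~5--7, $G$ is a nonamenable unimodular lcsc group with identity component $G^0$. Soficity is not used.

\subsection{Removing compact normal subgroups}

\begin{definition}
We call $G$ \emph{reduced} if $G^0$ is a Lie group and there are a compact subgroup $K$ and a compact symmetric neighborhood $B$ of $K$ with the following properties. Here $G_1=\langle B\rangle$.
\begin{enumerate}[label=(R\arabic*)]
\item $G^0K$ is an open subgroup and is the direct product of $G^0$ and $K$. Each $K\backslash KgK$ is finite.
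\item $m(BE)\geq2m(E)$ for every compact set $E$.
\item $K$ contains no nontrivial normal subgroup of $G$. If $N'$ is a compact normal subgroup of $G_1$, then so is $K\cap N'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduce}
If $G$ is a Lie group, it is reduced with $K=\{e\}$. In general, $G/N_G$ is reduced for some compact normal subgroup $N_G$.
\end{lemma}

\begin{proof}
By failure of the F\o lner condition \cite{EG}, (R2) holds for all sufficiently large $B$. This settles the Lie case.

In general, use the Gleason--Yamabe structure theory. After factoring out the largest compact normal subgroup of $G^0$, we may assume that $G^0$ is Lie and has no nontrivial compact normal subgroup. There is a compact subgroup $K$, normalized by $G^0$, such that $G^0K$ is open.

Every such $K$ satisfies (R1). Indeed, $K\cap G^0$ is trivial, so $K$ centralizes $G^0$ and is profinite. The intersection of a conjugate of $K$ with $G^0K$ is open in that conjugate, and it has finite projection to the Lie group $G^0$. Hence $K$ is commensurated.

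Choose $B$ satisfying (R2), and a finite symmetric set $F\subset G_1$ that generates $G_1$ together with $G^0K$. Replace $K$ by the group $KN'$, with $N'$ compact and normal in $G_1$, for which $\sum_{g\in F}|KN'\backslash KN'gK|$ is least. Enlarge $B$ inside $G_1$ accordingly.

Now let $N'$ be any compact normal subgroup of $G_1$. By minimality, the surjection $K\backslash KgK\to KN'\backslash KN'gK$ is injective for $g\in F$. If $k\in K\cap N'$, then $Kgk$ and $Kg$ have the same image, so $gkg^{-1}\in K\cap N'$. Thus $K\cap N'$ is normal in $G_1$. Finally, factor out $\bigcap_{g\in G}gKg^{-1}$. This preserves the properties already obtained and gives the first part of (R3).
\end{proof}

For reduced $G$, put $B_r=B^r$. We write $c$ for positive constants that may change from line to line. For $r\geq1$ and $g\in B_r$, submultiplicativity and (R2) give
\begin{equation}\label{eq:growth}
2^{r-1}m(B)\leq m(B_r)\leq e^{cr},\qquad \|\Ad g\|\leq e^{cr},\qquad |K\backslash KgK|\leq e^{cr}.
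\end{equation}
Here $\Ad$ acts on the Lie algebra of $G^0$.

\subsection{The construction}
Let $Y$ be a free action. We discard invariant null sets without comment. A Borel set $S\subset Y$ is \emph{$E$-separated} if $Es\cap S=\{s\}$ for all $s\in S$. When $E$ is an identity neighborhood, the \emph{return set} $\{x\in G:xy\in S\}$ is an invariant point process. We denote its intensity by $\iota(S)$, and we give $S$ the Palm probability measure.

\begin{proposition}\label{prop:small}
Let $G$ be reduced, let $Y$ be free, and let $\eps>0$. There are a free factor $\xi:Y\to Y_0$ and a $B_2$-separated set $S\subset Y$, pulled back from $Y_0$, with $B_rS=Y$ for some $r$, such that the following holds. For each finite partition $\cP$ of $S$, the factor $Y_{\cP}$ generated by $\xi$ and the $\cP$-labelled return set satisfies
\[
R(Y_{\cP})\leq\eps+\iota(S)H(\cP).
\]
\end{proposition}

\begin{proof}
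Let $r_0\geq20$ be a large even integer, and put $r_n=2^nr_0$. The constants $c$ will not depend on $n$ or $r_0$.

\smallskip
\emph{Step 1: nested cross-sections.}
There is a $B_{r_0}$-separated Borel set $S_0$ with $B_{2r_0}S_0=Y$ \cite{Kechris,Slutsky}. Using \cite{KST}, choose inductively a Borel maximal $B_{r_{n+1}}$-separated subset $S_{n+1}\subset S_n$. Choose Borel retractions $q_n:S_n\to S_{n+1}$ with $s\in B_{r_{n+1}}q_n(s)$, and put $p_n=q_{n-1}\circ\cdots\circ q_0$. By \eqref{eq:growth},
\begin{equation}\label{eq:intens}
\iota_n:=\iota(S_n)\leq m(B_{r_n/2})^{-1}\leq c\,2^{-r_n/2}.
\end{equation}
Thus almost every orbit misses $\bigcap_nS_n$. A point $s\in S_k\setminus S_{k+1}$ has \emph{level} $k$ and \emph{parent} $q_k(s)$. The fibers of $p_n$ are finite rooted trees, which we call \emph{$n$-clusters}.

\smallskip
\emph{Step 2: moving the points.}
Give $G^0$ a right-invariant Riemannian metric. Choose $\delta_0>0$ so that the closed ball $O$ of radius $2\delta_0$ about $e$ satisfies $KO\subset B$. Let $O_n$ be the ball of radius $2^{-n}\delta_0$. By \eqref{eq:growth}, there are balls $U_n$ about $e$, of radius at least $e^{-cr_n}$, with
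\begin{equation}\label{eq:conj}
gU_ng^{-1}\subset O_n\qquad(g\in B_{3r_n}).
\end{equation}
Then $m(KU_n)\geq e^{-cr_n}$. Packing with the ball of half the radius gives a finite set $\Theta_n\subset B_{r_{n+1}}$ containing $e$, with $|\Theta_n|\leq e^{cr_n}$ and $B_{r_{n+1}}\subset KU_n\Theta_n$. By \eqref{eq:growth}, $K\Theta_nK$ consists of at most $e^{cr_n}$ cosets $Kx$.

For $s\in S_n$, choose measurably $u_n(s)\in U_n$ and $d_n(s)\in K\Theta_n$ such that
\[
u_n(s)s=d_n(s)q_n(s).
\]
Take both to be $e$ when $s\in S_{n+1}$. For $s\in S_0$, put
\[
w_n(s)=d_0(s)d_1(p_1s)\cdots d_{n-1}(p_{n-1}s)\in B_{3r_n},
\]
and define $z_n(s)\in G$ by $w_n(s)p_n(s)=z_n(s)s$. Then $z_0=e$ and
\[
z_{n+1}(s)=w_n(s)u_n(p_ns)w_n(s)^{-1}z_n(s).
\]
By \eqref{eq:conj}, $z_n(s)$ converges to some $z(s)\in O$. Put $\tilde s=z(s)s$. If $s$ has level $k$ and parent $t$, then $w_n(s)=d_k(s)w_n(t)$ for $n>k$. Passing to the limit gives the exact relations
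\begin{equation}\label{eq:exact}
\tilde s=d_k(s)\tilde t,\qquad \tilde s=w_n(s)\widetilde{p_n(s)}\quad(n\geq0).
\end{equation}

\smallskip
\emph{Step 3: colors.}
Choose increasing finite symmetric sets $F_n\ni e$ with $\bigcup_nG_1F_n=G$, growing so slowly that $m(B_2F_nB_2)\leq2^nm(B_4)$. Put $E_n=B_{8r_n}F_nB_{8r_n}$. The set $B_r$ is covered by $e^{cr}$ left translates of $B_2$, and also by $e^{cr}$ right translates. Hence $m(BE_n)\leq e^{cr_n}$. The graph on $S_n$ joining distinct points $s,s'$ with $s'\in E_ns$ therefore has degree at most $e^{cr_n}$. By \cite{KST}, it has a proper Borel coloring $\chi_n$ with at most $e^{cr_n}$ colors.

Give a point $s$ of level $k$ the tag
\[
\chi(s)=\bigl(\chi_0(s),\ldots,\chi_k(s),\chi_{k+1}(q_ks)\bigr).
\]
The tag determines $k$, and there are at most $e^{cr_k}$ tags of level $k$. Define a tagged point process on $K\backslash G$ by
\[
\xi(y)=\{(Kx,\chi(s)):s\in S_0,\ xy=\tilde s\}.
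\]
Then $\xi(gy)=\xi(y)g^{-1}$.

The clusters can be read from $\xi(y)$. Indeed, the parent of a point $Kx$ of level $k$ is a point $Kx'$ of higher level, with the recorded color $\chi_{k+1}$, such that $Kx\subset K\Theta_kKx'$. Two such candidates would be adjacent in the graph on $S_{k+1}$, so there is only one.

\smallskip
\emph{Step 4: freeness.}
Suppose that $\xi(y)g=\xi(y)$. Let $xy=\tilde s$, and define $x_n\in B_{3r_n}x$ by $x_ny=\widetilde{p_n(s)}$. The cosets $Kx_n$ and $Kx_ng$ carry the same tag. For large $n$ we have $xgx^{-1}\in B_{r_n}F_n$, so the two corresponding points of $S_n$ differ by an element of $E_n$. They have the same color and must coincide. Thus $x_ngx_n^{-1}\in K$ for large $n$.

If $x_{n+1}gx_{n+1}^{-1}\in K$, then $x_ngx_n^{-1}\in B_{4r_n+3}$, and the same coloring argument gives $x_ngx_n^{-1}\in K$. By downward induction, $xgx^{-1}\in K$ for every point $Kx$ of $\xi(y)$.

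For every $x'\in G$, the set $B_{2r_0+1}x'$ contains such an $x$. Hence the conjugacy class of $g$ is precompact. By U\v sakov's theorem, an element of a locally compact group that lies in a compact subgroup and has precompact conjugacy class lies in a compact normal subgroup; see \cite{Usakov} and \cite[Section~2]{Cornulier}. Apply this to $xgx^{-1}$ in $G_1$. By (R3), all $G_1$-conjugates of $xgx^{-1}$ lie in $K$. The points $x$ meet every coset $G_1x'$, so all $G$-conjugates of $g$ lie in $K$. By (R3) again, $g=e$.

Thus $\xi$ defines a free factor $Y_0$. Fix a Borel transversal for the action of the compact group $K$ on tagged configurations. Let $S$ be the set of $y$ for which $\xi(y)$ contains the coset $K$ and belongs to this transversal. Each set $K\tilde s$ contains exactly one point of $S$. Hence $S$ is $B_2$-separated, $B_{2r_0+1}S=Y$, and $\iota(S)=\iota_0$. The factor $Y_{\cP}$ is given by the configuration $\xi_{\cP}$ obtained by adding the $\cP$-labels to $\xi$.

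\smallskip
\emph{Step 5: the codes.}
Fix a large $n$, and put $T=n/m(KU_n)$, so that $\log T\leq cr_n$. As $Kx$ runs over the roots of $n$-clusters, the sets $KU_nx$ are disjoint. Each contains a frame point of time at most $T$, except with probability $e^{-n}$. Write the earliest one as $u\hat x$, with $u\in U_n$ and $\hat x\in Kx$. Label it by the cluster in $\xi_{\cP}$, translated on the right by $\hat x^{-1}$ and with the tag of the root omitted. Leave the other frame points blank. This rule is equivariant and uses only $\xi_{\cP}$ and the frame.

The root of the translated cluster is the coset $K$. By \eqref{eq:exact}, a point of level $k$ has at most $e^{cr_k}$ possible positions once its parent is known. Apart from the $\cP$-labels, the cluster therefore has a prefix-free description. It uses a bounded number of bits per vertex for the tree, and $O(r_k)$ bits for the level, position, and tag of each nonroot vertex of level $k$. The nonblank frame points have intensity at most $\iota_n$. By Gibbs' inequality and mass transport, the rate is at most
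\[
\iota_n\Bigl(1+\log\frac T{\iota_n}\Bigr)+c\sum_{k\geq0}\iota_kr_k+\iota_0H(\cP).
\]
By \eqref{eq:intens}, the first term tends to zero as $n\to\infty$. The second is less than $\eps$ if $r_0$ is large.

To decode, translate each label on the right by the position of its frame point, and discard the roots. By \eqref{eq:exact}, a true point has the form $Kw\hat x$ with $w\in B_{3r_n}K$. It is reconstructed as
\[
Kwu\hat x=(wuw^{-1})Kw\hat x,
\]
and $wuw^{-1}\in O_n$ by \eqref{eq:conj}. The missing points have intensity at most $\iota_n+e^{-n}\iota_0$. The decoded configurations therefore converge vaguely to $\xi_{\cP}$ in probability. Approximating the map from configurations to a compact model of $Y_{\cP}$ by almost everywhere continuous maps shows that the distortion can be made arbitrarily small.
\end{proof}

\section{Poisson factors of actions with positive coding rate}

We need two theorems of Seward, which we combine as follows. An invariant $\sigma$-algebra is \emph{class-bijective} if the associated factor map preserves stabilizers.

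\begin{theorem}[Seward]\label{thm:seward}
Let a countable group act ergodically, with infinite orbits, on a probability space $(S,\sigma)$, preserving $\sigma$. Let $\cF_0$ be a class-bijective invariant $\sigma$-algebra. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are finite partitions of arbitrarily small Shannon entropy whose translates, together with $\cF_0$, generate the Borel $\sigma$-algebra modulo null sets.
\item There are $0<p<1$ and a Borel map $b:S\to\{0,1\}$ whose values at the distinct points of an orbit are, conditionally on $\cF_0$, independent Bernoulli variables with parameter $p$.
\end{enumerate}
\end{theorem}

If the Rokhlin entropy relative to $\cF_0$ is zero, then (a) follows from \cite[Theorem~1.1]{Se1}. If it is positive, then (b) is the relative, non-free form of the factor theorem of \cite{Se3}; see Definition~3.2 there for Bernoulli partitions over a factor.

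\begin{proposition}\label{prop:poisson}
Let $G$ be reduced. Every free ergodic action $Y$ with $R(Y)>0$ factors onto $\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: independent bits.}
Apply Proposition~\ref{prop:small} with $\eps<R(Y)$. The orbit relation on $S$ preserves the Palm measure $\sigma$, is ergodic, and has infinite classes \cite[Section~4]{KPV}. By the Feldman--Moore theorem, the corresponding relation on $\xi(S)$ is generated by a countable group $\Gamma$. Both $G$-actions are free, so the action of $\Gamma$ lifts to $S$, and $\xi$ defines a class-bijective $\sigma$-algebra $\cF_0$.

A partition $\cP$ as in Theorem~\ref{thm:seward}(a) has $Y_{\cP}=Y$. That alternative would thus give $R(Y)\leq\eps$. Hence (b) holds.

Let $\cF\supset\cF_0$ be invariant. A \emph{supply} over $\cF$ is a Borel assignment of bits to an $\cF$-measurable subset of $S\times\mathbb N$ such that, given $\cF$, the bits over an orbit are independent and fair. Its \emph{size} is the measure of this subset, using counting measure on $\mathbb N$. Supplies can be split. By ergodicity, a supply of finite size can be moved along orbits, $\cF$-measurably, onto any $\cF$-measurable set of the same size. If one part of a supply is adjoined to $\cF$, the rest remains a supply.

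Pair the points of $S$ along orbits in an $\cF_0$-measurable way. Adjoin to $\cF_0$ the set of pairs on which $b$ takes both values, and call the resulting invariant $\sigma$-algebra $\cF$. The first bits of these pairs form a supply of some size $v>0$.

\smallskip
\emph{Step 2: a forest with many edges.}
Join distinct $s,s'\in S$ when $s'\in B_\ell s$. This $\cF_0$-measurable graph has bounded degree. Let $F$ be a finite subset of a return set, and let $F^+$ be the part of that return set in $B_\ell F$. Since $B_rS=Y$, we have $B_{\ell-r}F\subset B_rF^+$. By (R2),
\[
|F^+|\,m(B_r)\geq2^{\ell-r-1}|F|\,m(B).
\]
Fix $\ell$ so that $|F^+|\geq2|F|$ always holds. Add loops so that every vertex has degree $2^k$ and at least half of its edges are loops. By Cheeger's inequality, the random walk operator $Q$ has norm at most some $\lambda<1$ on $\ell^2$ of each orbit.

The operator $Q$ is also self-adjoint on $L^2(S,\sigma)$ and fixes constants. Thus, for even $n$ and Borel $E\subset S$,
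\begin{equation}\label{eq:pos}
\langle Q^n\1_E,\1_E\rangle=\|Q^{n/2}\1_E\|_2^2\geq\sigma(E)^2.
\end{equation}
Put $\theta=n^{-2}$, with $n$ even and so large that
\[
(6kn+1)\theta<v,\qquad \sum_{j\geq1}(48\lambda^n/\theta)^j<\tfrac13.
\]
Choose $A\in\cF$ with $\sigma(A)=\theta$, and let $A'=\{s\in A:Q^n\1_A(s)\geq\theta/2\}$. Applying \eqref{eq:pos} to $A\setminus A'$ gives $\sigma(A')\geq\theta/2$.

For $s\in A'$, select $\cF$-measurably a family of walks of length $n$ from $s$ to $A$, whose cardinality is a power of two exceeding $2^{kn}\theta/4$. Draw six walks independently and uniformly from this family, and join $s$ to their endpoints. This uses a part of the supply of size at most $6kn\theta$, which we adjoin to $\cF$. We obtain a multigraph on $A$ whose edge set $A'\times\{1,\ldots,6\}$ has size at least $3\theta$.

A given draw at $s$ ends at $s'$ with probability at most $4Q^n(s,s')/\theta$. At most twelve draws can join two given vertices, and distinct draws are independent. The probability that a given edge at $s$ lies on a cycle, counting loops and double edges, is therefore at most
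\[
\sum_{j\geq1}(48/\theta)^jQ^{nj}(s,s)<\tfrac13.
\]
Delete all edges that lie on cycles. What remains is an $\cF$-measurable forest with vertex set of size $\theta$ and edge set of size at least $2\theta$.

\smallskip
\emph{Step 3: multiplying the bits.}
Move an unused supply of size $\theta$ onto $A$. Give each edge of the forest the sum modulo two of the bits at its endpoints. These sums are linearly independent, so they form a supply of size at least $2\theta$. Set aside a part of size $\theta$, move a disjoint part of size $\theta$ onto $A$, and repeat. By induction, the parts set aside and the part still in use form a single supply. We thus obtain a supply of infinite size. After redistribution, each point of $S$ has a label in $[0,1]$, and the labels along an orbit are independent and uniform given $\cF_0$.

By Palm inversion, for a random $y\in Y$ the labels on its return set are independent and uniform given that set. Fix a Borel linear order on $B_r$. Assign $g\in G$ to the return point $x$ for which $xg^{-1}$ lies in $B_r$ and is least. This partitions $G$ equivariantly into cells. Use the label of $x$ to produce a sample of $\mu$, translate it on the right by $x$, and restrict it to the cell of $x$. The union of these configurations depends equivariantly on $y$ and has law $\mu$.
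\end{proof}

\section{Stabilizers in factors over Lie groups}

\begin{proposition}\label{prop:free}
Let $G$ be a nonamenable unimodular Lie group, and let $\pi:(\mathcal N(G),\mu_\alpha)\to Z$ be a nontrivial factor. The kernel $N$ of the action on $Z$ is compact, and almost every stabilizer equals $N$.
\end{proposition}

\begin{proof}
Use a compact model with full support, and put $z=\pi(\omega)$. The continuous function $f(h)=\E\rho(z,hz)$ vanishes exactly on $N$. The Poisson action is mixing, so $f$ has a positive limit at infinity. Hence $N$ is compact, and $f(h_j)\to0$ implies that $h_j\to e$ in $\bar G=G/N$.

Take $B$ as in (R2), and define
\[
A_r(h)=\frac1{m(B_r)}\int_{B_r}\rho(gz,ghz)\,dm(g).
\]
We claim that, for each compact set $C\ni e$,
\begin{equation}\label{eq:unif}
\sup_{h\in C}|A_r(h)-\E A_r(h)|\longrightarrow0\quad\text{in probability}.
\end{equation}

Covering compact sets by finitely many translates of $B$ shows that $m(C'B_rC)\leq c\,m(B_r)$ for each compact $C'$, with $c$ independent of $r$. Embed $Z$ isometrically in a separable Banach space. By convolving a local approximation over $G$, we can approximate $\pi$ in $L^1$ by a bounded map $\pi'$ which depends only on some $\omega|_{C'}$ and satisfies
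\[
\sup_\omega\|\pi'(u\omega)-\pi'(\omega)\|\longrightarrow0\qquad(u\to e).
\]
Define $A_r'$ as $A_r$, with integrand $\|\pi'(g\omega)-\pi'(gh\omega)\|$. Then
\[
\E\sup_{h\in C}|A_r(h)-A'_r(h)|\leq2\,\frac{m(B_rC)}{m(B_r)}\,\|\pi-\pi'\|_1.
\]
It therefore suffices to prove \eqref{eq:unif} for $A'_r$.

The variable $A'_r(h)$ depends only on the points in $C'B_rC$, and adding one point changes it by at most $c/m(B_r)$. A bounded functional of a Poisson process of total intensity $\Lambda$, whose add-one differences are at most $d$ in absolute value, deviates from its mean by $\delta$ with probability at most
\[
2\exp\bigl(-\delta^2/(2\Lambda d^2+2d\delta/3)\bigr);
\]
see \cite[Lemma~5.2]{Liu}. Here this is at most $2e^{-c'm(B_r)}$, with $c'>0$ independent of $r$ and $h\in C$. By the bound on $\Ad$ in \eqref{eq:growth}, $C$ has a deterministic cover by $e^{cr}$ sets on each of which $A'_r$ varies by at most $\delta$. Since $m(B_r)$ grows exponentially, a union bound proves \eqref{eq:unif}.

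Choose $r_j\to\infty$ along which \eqref{eq:unif} holds almost surely for all $C$. If $h\in\Stab(z)$, then $A_r(h)=0$, while $\E A_r(h)$ is the average of $f(ghg^{-1})$ over $B_r$. Let $g_j$ be uniform in $B_{r_j}$. For almost every $z$, we conclude that
\begin{equation}\label{eq:contract}
g_jhg_j^{-1}\longrightarrow e\text{ in $\bar G$ in probability, for every }h\in\Stab(z).
\end{equation}

Fix $z$ such that \eqref{eq:contract} holds at $az$ for all $a$ in a countable dense subgroup of $G$. Let $h\in\Stab(z)$. By \eqref{eq:contract}, its image lies in the open normal subgroup $\bar G^0$. Using the adjoint representation of $\bar G$, let $\mathcal V$ be the span of the operators $\Ad(aha^{-1})-1$ for these $a$. This finite-dimensional space is invariant under conjugation by $\Ad(G)$. Call the resulting representation $\tau$. By \eqref{eq:contract}, $\tau(g_j)\to0$ in probability. Since $g_j^{-1}$ has the same law as $g_j$, also $\tau(g_j)^{-1}\to0$ in probability. Hence $\mathcal V=0$.

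Thus $\Stab(z)/N$ lies in the center of $\bar G^0$, and $z\mapsto\Stab(z)$ is $\bar G^0$-invariant. If $\bar G^0$ is noncompact, mixing makes this map constant. If $\bar G^0$ is compact, its center has only countably many closed subgroups. The map is then constant because a mixing action has no nontrivial atomic factor. A subgroup that fixes almost every point lies in $N$, which finishes the proof.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
If $\cI(\pi)=0$, then $(y,\pi)$ is independent of every $\omega|_C$, and hence of $\omega$. Given $y$, the variable $\pi$ is both a function of $\omega$ and independent of it, so it is constant. The inequalities are Proposition~\ref{prop:lower}. Equality for amenable groups follows from Propositions~\ref{prop:code} and~\ref{prop:amen}.
\end{proof}

Take $Y$ to be a point. Let $Z$ be a nontrivial factor of $\mu_\alpha$ on which a compact normal subgroup $N$ acts trivially. By Theorem~\ref{thm:rel}, Proposition~\ref{prop:code}, and \eqref{eq:quot},
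\begin{equation}\label{eq:chain}
0<\cI(\pi)\leq h_\Sigma(Z)\leq R_G(Z)\leq R_{G/N}(Z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
In (a), Proposition~\ref{prop:free} shows that $N$ is compact and that $G/N$ acts freely. The action is ergodic, and the Lie group $G/N$ is reduced. By \eqref{eq:chain} and Proposition~\ref{prop:poisson}, $Z$ factors onto $\Omega_{G/N}$. This in turn factors onto the Poisson action of any intensity.

In (b), take $N_G$ from Lemma~\ref{lem:reduce}. If $Z$ is a free factor, then $Z/N_G$ is a free ergodic action of the reduced group $G/N_G$. The same argument applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rel}, it only remains to show that equality fails for some factor when $G$ is nonamenable. Put $\bar G=G/N_G$. The image of $\mu_\alpha$ is a Poisson process on $\bar G$, and $\bar G$ acts freely on it. For discrete $\bar G$, this is the freeness of Bernoulli shifts. Otherwise, a nontrivial symmetry would give four distinct points with $x_4=x_3x_1^{-1}x_2$, which has probability zero.

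By Proposition~\ref{prop:small}, there is a factor $\pi:\mathcal N(G)\to Z$ on which $\bar G$ acts freely, with $R_{\bar G}(Z)\leq1$. By \eqref{eq:chain} and Proposition~\ref{prop:poisson}, there is a factor map $\varphi:Z\to\Omega_{\bar G}$. Data processing gives
\[
\cI(\varphi\circ\pi)\leq\cI(\pi)\leq1.
\]
On the other hand, the projection $\Omega_G\to\Omega_{\bar G}$ has $\cI=\infty$, since it determines the first arrival time over any $N_G$-invariant compact window. By Proposition~\ref{prop:lower}, $h_\Sigma(\Omega_{\bar G})=\infty$. Thus equality fails for $\varphi\circ\pi$.
\end{proof}

\section{Necessity of the hypotheses}

Noncompactness is needed in Theorem~\ref{thm:main}, by \cite[Section~9]{Liu}. Nonamenability is needed in Theorem~\ref{thm:weak}. Indeed, the Poisson flow of $\mathbb R$ has Bernoulli factors of finite entropy \cite{OW}, and these cannot factor back onto it. Finally, part (a) does not extend to all lcsc groups, and freeness in part (b) cannot be weakened to faithfulness.

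\begin{proposition}
Let $\Gamma$ be the free group of rank two, let $N=(\mathbb Z/2)^\Gamma$, and let $G=N\rtimes\Gamma$. Then $G$ is sofic and nonamenable. Its Poisson action has a faithful factor that does not factor onto a Poisson action of $G/N'$ for any compact normal subgroup $N'$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is a nonamenable residually finite lattice in $G$, so $G$ is nonamenable and sofic \cite{BB}. Let $K\subset N$ be the kernel of the coordinate at the identity. Let $Z$ be the space of sections of the two-to-one map $K\backslash G\to N\backslash G$, with the action by right translation. This is the faithful affine action of $G$ on $(\mathbb Z/2)^\Gamma$. The subgroup $N$ acts transitively, so the only invariant probability measure is the uniform one.

Enumerate $\Gamma=\{\gamma_1,\gamma_2,\ldots\}$. For each coset $Nx$, let $j$ be least such that $\gamma_jNx$ contains exactly one Poisson point $x'$. Select the coset $K\gamma_j^{-1}x'\subset Nx$. This rule is defined almost surely and is equivariant, so $Z$ is a factor of $\mu_\alpha$.

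The subgroup $N$ acts ergodically on every factor of $Z$. Every compact normal subgroup $N'$ lies in $N$. For a Poisson process on $G/N'$, the number of points in $N/N'$ is a nonconstant $N$-invariant function. Such a process is therefore not a factor of $Z$.
\end{proof}

\end{document}
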